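# A short proof of the graded Külshammer–Olsson–Robinson conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evseev and Tsuchioka conjectured a diagonal form over $\mathbb Z[v,v^{-1}]$ for the graded Cartan matrices of Hecke algebras of type $A$ at roots of unity. Their main theorem establishes this form over $\mathbb Q[v,v^{-1}]$, and over $\mathbb Z[\theta,\theta^{-1}]$ after any specialization $v=\theta\in\mathbb Q^\times$. We give a short elementary proof that works directly over $\mathbb Z[v,v^{-1}]$. It therefore proves both their theorem and their conjecture.

## 1. Results

Fix $\ell\ge2$. Put $\mathcal A=\mathbb Z[v,v^{-1}]$ and $[a]_s=(v^{as}-v^{-as})/(v^s-v^{-s})$. For matrices over a commutative ring $S$, write $Y\equiv_S Y'$ if $Y'=UYV$ with $U,V$ invertible over $S$. We write $(a,b)$ for the greatest common divisor, and $m_k(\lambda)$ for the number of parts of a partition $\lambda$ equal to $k$.

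For $k,t\ge1$ put
$$\sigma(k,t)=(\ell,k)\cdot\bigl(\text{the largest divisor of } t \text{ coprime to } \ell/(\ell,k)\bigr),$$
and define
$$J(\lambda)=\prod_{k\ge1}[\ell]_k^{\,m_k(\lambda)},\qquad I(\lambda)=\prod_{k\ge1}\prod_{t=1}^{m_k(\lambda)}\bigl[\ell t/\sigma(k,t)\bigr]_{\sigma(k,t)}.$$
These are $J^v_\ell(\lambda)$ and $I^v_\ell(\lambda)$ of [ET, Definition 1.8]. Let $M_n$ be the table of Young permutation characters of $\mathfrak S_n$: its $(\lambda,\mu)$ entry is the value of $\operatorname{Ind}_{\mathfrak S_\lambda}^{\mathfrak S_n}1$ at cycle type $\mu$. Set
$$X_n=M_n\operatorname{diag}\bigl(J(\lambda)\bigr)_{\lambda\vdash n}M_n^{-1},\qquad D_n=\operatorname{diag}\bigl(I(\lambda)\bigr)_{\lambda\vdash n}.$$

**Theorem 1.** *For every $n\ge0$, the matrix $X_n$ has entries in $\mathcal A$, and $X_n\equiv_{\mathcal A}D_n$.*

Let $\mathcal H_n$ be the Iwahori–Hecke algebra of $\mathfrak S_n$ over a field, with parameter a primitive $\ell$-th root of unity. If $\ell$ is prime, we also allow $\mathcal H_n=\mathbb F_\ell\mathfrak S_n$. This algebra is $\mathbb Z$-graded [BK2, R]. Its graded Cartan matrix $C_n^v$ records the graded composition multiplicities of the indecomposable projective modules.

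A partition is *class regular* if none of its parts is divisible by $\ell$. Define the partition $\operatorname{red}\mu$ by $m_k(\operatorname{red}\mu)=\lfloor m_k(\mu)/\ell\rfloor$.

**Theorem 2.** *We have $C_n^v\equiv_{\mathcal A}\operatorname{diag}\bigl(I(\operatorname{red}\mu)\bigr)_\mu$, where $\mu$ runs over the class regular partitions of $n$.*

Ring homomorphisms preserve equivalence of matrices, so the main theorem of Evseev and Tsuchioka follows at once.

**Corollary** ([ET, Theorem 1.10]). *We have $X_n\equiv_{\mathbb Q[v,v^{-1}]}D_n$, and $X_n|_{v=\theta}\equiv_{\mathbb Z[\theta,\theta^{-1}]}D_n|_{v=\theta}$ for every $\theta\in\mathbb Q^\times$. The same holds for the two matrices in Theorem 2.*

### Previous work

At $v=1$, Theorem 2 is the conjecture of Külshammer, Olsson and Robinson [KOR]. Brundan and Kleshchev [BK1] computed the determinant. Hill [H] and Bessenrodt and Hill [BH] reduced the conjecture to Theorem 1 at $v=1$, and proved it when each prime $p$ divides $\ell$ at most $p$ times. Evseev [E] proved it for all $\ell$.

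Ando, Suzuki and Yamada [ASY] and Tsuchioka [T] computed graded determinants and proposed special cases of the graded statement. Theorems 1 and 2 are Conjectures 1.9 and 1.6 of [ET]. To my knowledge, the Corollary was the strongest result towards them, and [ET] contains its only previous proof.

That proof works one prime $p$ at a time. It reduces to partitions into powers of $p$ using Brauer's characterization of characters, and matches cyclotomic factors using Glaisher-type bijections. It then treats three cases, depending on $\theta$ modulo $p$, by valuation estimates that rely on several technical lemmas of [E].

### What is new

The proof below uses no localization, no case distinction on $\ell$ or $\theta$, and no result of [E] or [ET]. We view $X_n$ as a ring endomorphism $\phi$ of the ring of symmetric functions. Using the $q$-binomial theorem, we construct a unitriangular basis $(u_\lambda)$ such that $I(\lambda)$ divides $\phi(u_\lambda)$. A comparison of determinants finishes the proof.

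The conclusion is also stronger. For example, it gives the equivalence over $\mathbb F_p[v,v^{-1}]$, posed as an intermediate open problem in [ET, §6].

Sections 2 and 3 prove Theorem 1 from textbook facts about symmetric functions [M, Chapter I]. Section 4 deduces Theorem 2 from the known description of $C_n^v$ as a Gram matrix, which is also the starting point of [ET].

## 2. Three lemmas

### Plethysm

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$ in $x_1,x_2,\dots$, with the usual elements $e_k,h_k,p_k$. Put $R=\mathbb Z[q]$, $K=\mathbb Q(q)$, $\Lambda_R=R\otimes\Lambda$ and $\Lambda_K=K\otimes\Lambda$.

Let $\phi$ be the $K$-algebra endomorphism of $\Lambda_K$ that evaluates a symmetric function at the variables $q^ix_j$ for $0\le i<\ell$ and $j\ge1$. It preserves degrees, maps $\Lambda_R$ into itself, and satisfies
$$\phi(p_k)=\frac{1-q^{\ell k}}{1-q^k}\,p_k. \tag{1}$$

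Let $\psi_r$ be the ring endomorphism of $\Lambda_K$ that raises $q$ and every $x_j$ to the $r$-th power. For $w\in\Lambda_K$, the plethysm $h_m[w]\in\Lambda_K$ is defined, as usual, by
$$\sum_{m\ge0}h_m[w]\,T^m=\exp\sum_{r\ge1}\psi_r(w)\frac{T^r}{r}. \tag{2}$$

**Lemma 1.** *For all $w\in\Lambda_K$ we have $\phi(h_m[w])=h_m[\phi(w)]$. If $w\in\Lambda_R$, then $h_m[w]\in\Lambda_R$.*

*Proof.* By (1), the ring homomorphisms $\phi\psi_r$ and $\psi_r\phi$ agree on $K$ and on every $p_k$. They are therefore equal, which gives the first claim.

The second claim can be checked in finitely many variables $x_j$. Write $w=\sum_y a_yy$, where $a_y\in\mathbb Z$ and $y$ runs over monomials in $q$ and the $x_j$. Then (2) equals $\prod_y(1-yT)^{-a_y}$, which has integer coefficients. ∎

### Cyclotomic polynomials

Let $z$ be an indeterminate and fix $b\ge1$. Write $t'$ for the largest divisor of $t$ coprime to $b$. Define
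$$f_t=\frac{1-z^{bt}}{1-z^{t'}},\qquad F_m=f_1\cdots f_m,\qquad g_m=\prod_{t=1}^m\frac{1-z^{1+b(t-1)}}{1-z^{bt}},\qquad P_m=F_m\,g_m. \tag{3}$$

**Lemma 2.**

(a) *$F_m\in\mathbb Z[z]$, and $F_iF_j$ divides $F_{i+j}$ in $\mathbb Z[z]$.*

(b) *$P_m\in\mathbb Z[z]$.*

(c) *For $m\ge1$ there are $\alpha,\beta\in\mathbb Z[z]$ with $\alpha P_m+\beta f_m=1$.*

*Proof.* Let $\Phi_d$ be the $d$-th cyclotomic polynomial in $z$.

(a) A divisor of $bt$ divides $t'$ exactly when it is coprime to $b$. Hence
$$f_t=\prod_{d\mid bt,\ (d,b)>1}\Phi_d,\qquad F_m=\prod_{(d,b)>1}\Phi_d^{\lfloor m(d,b)/d\rfloor}.$$
Now use $\lfloor x\rfloor+\lfloor y\rfloor\le\lfloor x+y\rfloor$.

(b) We have
$$P_m=\prod_{t=1}^m\frac{1-z^{1+b(t-1)}}{1-z^{t'}}.$$
All exponents here are coprime to $b$, so only factors $\Phi_e$ with $(e,b)=1$ occur. Such a factor occurs $\lfloor m/e\rfloor$ times in the denominator. In the numerator it occurs once for each $t\in\{1,\dots,m\}$ with $1+b(t-1)\equiv0\pmod e$. This congruence defines one residue class modulo $e$, so it has at least $\lfloor m/e\rfloor$ solutions in that range, and exactly that many if $e\mid m$. Thus $P_m$ is a product of polynomials $\Phi_e$ with $(e,b)=1$ and $e\nmid m$.

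(c) It suffices to show that any factor $\Phi_d$ of $f_m$ and any factor $\Phi_e$ of $P_m$ together generate the unit ideal. We have $d\nmid e$, because $(d,b)>1=(e,b)$. We have $e\nmid d$, because $d\mid bm$ and $e\nmid bm$. So $s=(d,e)$ is a proper divisor of both $d$ and $e$, and
$$\Phi_d\ \Big|\ \frac{1-z^d}{1-z^s},\qquad \Phi_e\ \Big|\ \frac{1-z^e}{1-z^s}.$$
By Euclid's algorithm on the exponents, $1-z^s$ is a $\mathbb Z[z]$-linear combination of $1-z^d$ and $1-z^e$. Dividing by $1-z^s$ proves the claim. ∎

### The determinant

Define the following elements of $R$:
$$\tilde J(\lambda)=\prod_{k\ge1}\prod_{t=1}^{m_k(\lambda)}\frac{1-q^{\ell k}}{1-q^k},\qquad \tilde I(\lambda)=\prod_{k\ge1}\prod_{t=1}^{m_k(\lambda)}\frac{1-q^{\ell t}}{1-q^{\sigma(k,t)}}.$$

**Lemma 3.** $\prod_{\lambda\vdash n}\tilde J(\lambda)=\prod_{\lambda\vdash n}\tilde I(\lambda)$.

*Proof.* The factor indexed by $k$ and $t$ occurs once for each $\lambda\vdash n$ with $m_k(\lambda)\ge t$. Removing $t$ parts equal to $k$ identifies these $\lambda$ with the partitions of $n-kt$, so their number depends only on $kt$. It therefore suffices to show, for each $N\ge1$, that
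$$\prod_{kt=N}\frac{1-q^{\ell k}}{1-q^k}=\prod_{kt=N}\frac{1-q^{\ell t}}{1-q^{\sigma(k,t)}}.$$
The numerators agree by symmetry. The denominators agree because $k\mapsto\sigma(k,N/k)$ permutes the divisors of $N$. Indeed, let a prime have exponents $r,a,s$ in $\ell,N,k$ respectively. Its exponent in $\sigma(k,N/k)$ is $s$ if $s<r$, and $r+a-s$ if $r\le s\le a$. As a function of $s$, this is an involution of $\{0,\dots,a\}$. ∎

## 3. Proof of Theorem 1

Order the monomials in the $x_j$ lexicographically, with $x_1>x_2>\cdots$. We say that $u$ has *leading term* $y$ if $u$ equals the monomial $y$ plus a combination of smaller monomials. Leading terms are multiplicative. Let $(k^m)$ denote the partition with $m$ parts equal to $k$.

**Proposition.** *For all $k\ge1$ and $m\ge0$ there is a homogeneous $u_{k,m}\in\Lambda_R$ with leading term $(x_1\cdots x_k)^m$ such that $\phi(u_{k,m})\in\tilde I(k^m)\,\Lambda_R$.*

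*Proof.* Fix $k$, and use the notation (3) with $z=q^{(\ell,k)}$ and $b=\ell/(\ell,k)$. Then
$$F_m=\tilde I(k^m),\qquad f_1=\frac{1-z^b}{1-z}=\frac{1-q^\ell}{1-q^{(\ell,k)}}.$$
Consider the element
$$U_m=F_m\cdot h_m[e_k/f_1]\in\Lambda_K,$$
which is homogeneous of degree $km$.

*Step 1: $\phi(U_m)\in F_m\Lambda_R$.*

Let $\zeta\in\mathbb C$ be a root of $f_1$, viewed as a polynomial in $q$. Then $\zeta^\ell=1$ and $\zeta^k\ne1$. Multiplication by $\zeta$ permutes the family $(\zeta^ix_j)_{0\le i<\ell,\,j\ge1}$, but multiplies the value of $e_k$ on this family by $\zeta^k$. Hence $\phi(e_k)$ vanishes at $q=\zeta$. Since $f_1$ is monic with simple roots, $\phi(e_k)/f_1\in\Lambda_R$. Lemma 1 now gives
$$\phi(U_m)=F_m\,h_m[\phi(e_k)/f_1]\in F_m\Lambda_R.$$

*Step 2: $U_m\in\Lambda_R$, and $U_m=P_m\,(x_1\cdots x_k)^m+{}$smaller terms.*

The $q$-binomial theorem (cf. [M, VI.2]) says that
$$G(T):=\exp\sum_{r\ge1}\frac{1-z^r}{1-z^{br}}\,\frac{T^r}{r}=\sum_{j\ge0}g_jT^j.$$
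To verify it, note that the definition of $G$ gives $(1-T)G(T)=(1-zT)G(z^bT)$, and compare coefficients of $T^j$.

Write $e_k=\sum_yy$, where $y$ runs over the squarefree monomials of degree $k$ in the $x_j$. By (2), we have $\sum_m h_m[e_k/f_1]\,T^m=\prod_yG(yT)$. Therefore
$$U_m=\sum_{(j_y)}\ \frac{F_m}{\prod_yF_{j_y}}\ \prod_yP_{j_y}\,y^{j_y},$$
where $(j_y)$ runs over the families of nonnegative integers with sum $m$. All coefficients lie in $R$, by Lemma 2(a) and (b). The largest $y$ is $x_1\cdots x_k$. The family concentrated at this $y$ contributes $P_m(x_1\cdots x_k)^m$, and every other family contributes a multiple of a smaller monomial.

*Step 3: making the leading coefficient $1$.*

Put $u_{k,0}=1$. For $m\ge1$, choose $\alpha,\beta\in R$ with $\alpha P_m+\beta f_m=1$, by Lemma 2(c), and put
$$u_{k,m}=\alpha\,U_m+\beta f_m\,e_k\,u_{k,m-1}.$$
By Step 2 and induction, this lies in $\Lambda_R$ and has leading term $(x_1\cdots x_k)^m$. By Step 1, induction and $f_mF_{m-1}=F_m$, the map $\phi$ sends both summands into $F_m\Lambda_R$. ∎

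*Proof of Theorem 1.* Let $\Lambda_R^n$ be the degree $n$ part of $\Lambda_R$. For $\lambda\vdash n$ put
$$u_\lambda=\prod_{k\ge1}u_{k,m_k(\lambda)}.$$
Its leading term is $x_1^{\lambda'_1}x_2^{\lambda'_2}\cdots$, where $\lambda'$ is the conjugate partition. So the $u_\lambda$ are unitriangular with respect to the monomial symmetric functions, and form an $R$-basis of $\Lambda_R^n$.

Since $\phi$ is multiplicative, the Proposition gives $\phi(u_\lambda)\in\tilde I(\lambda)\Lambda_R^n$. The matrix of $\phi$ in the basis $(u_\lambda)$ is therefore $W\operatorname{diag}(\tilde I(\lambda))$ for some matrix $W$ over $R$. On the other hand, the $p_\lambda$ form a basis over $K$, and $\phi(p_\lambda)=\tilde J(\lambda)p_\lambda$ by (1). Comparing determinants and using Lemma 3 gives $\det W=1$. Thus the matrix of $\phi$ in any basis of $\Lambda_R^n$ is equivalent over $R$ to $\operatorname{diag}(\tilde I(\lambda))$, and so is its transpose.

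Now put $q=v^2$. Then $J(\lambda)=v^{-(\ell-1)n}\tilde J(\lambda)$ for $\lambda\vdash n$, and $I(\lambda)$ is a power of $v$ times $\tilde I(\lambda)$. The $h_\lambda$ form a $\mathbb Z$-basis of $\Lambda$, and
$$h_\lambda=\sum_{\mu\vdash n}(M_n)_{\lambda\mu}\,p_\mu/z_\mu,$$
where $z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$ [M, I.7]. Hence
$$v^{-(\ell-1)n}\phi(h_\lambda)=\sum_{\mu\vdash n}(X_n)_{\lambda\mu}\,h_\mu.$$
So $X_n$ has entries in $\mathcal A$, and $X_n\equiv_{\mathcal A}D_n$. ∎

**Example.** Let $\ell=n=2$. For $k=1$ we have $P_2=1+q+q^2$ and $f_2=1+q+q^2+q^3$, so $f_2-qP_2=1$. Taking $u_{k,1}=e_k$, the construction gives $u_{(1,1)}=p_2+(1+q^2)(2+q)e_2$ and $u_{(2)}=e_2$. Their images are
$$\phi(u_{(1,1)})=(1+q)^2(1+q^2)\bigl(p_2+(2+q)e_2\bigr),\qquad \phi(u_{(2)})=q\,p_2+(1+q)^2e_2.$$
After dividing the first by $\tilde I(1^2)=(1+q)^2(1+q^2)$, the determinant in the basis $p_2,e_2$ is $(1+q)^2-q(2+q)=1$.

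## 4. Proof of Theorem 2

This deduction follows the plan of [H], [BH] and [ET, §3]. We give it in full; Lemma 1 makes it short.

### The Cartan matrix as a Gram matrix

The blocks of $\mathcal H_n$ are indexed by the pairs $(\rho,d)$, where $\rho$ is an $\ell$-core, $d\ge0$ and $|\rho|+\ell d=n$ (see [DJ]). The matrix $C_n^v$ is the direct sum of the graded Cartan matrices of the blocks.

Let $A$ be the square matrix of size $\ell-1$ with $v+v^{-1}$ on the diagonal, $-1$ next to the diagonal, and $0$ elsewhere. Let $L=\mathcal A\otimes\Lambda^{\otimes(\ell-1)}$, with degree $d$ part $L^d$. Write $p_r^{(i)}$ and $h_r^{(i)}$ for $p_r$ and $h_r$ in the $i$-th factor. Forms on $\mathbb Q(v)\otimes_{\mathcal A}L$ are taken to be linear in the second argument, and semilinear for $v\mapsto v^{-1}$ in the first. We use the following known result.

**Fact** (Brundan–Kleshchev, Chari–Jing, Tsuchioka). *The graded Cartan matrix of the block $(\rho,d)$ is equivalent over $\mathcal A$ to the Gram matrix, in an $\mathcal A$-basis of $L^d$, of the form $\langle\ ,\ \rangle_A$ determined by these conditions: different degrees are orthogonal, $\langle1,1\rangle_A=1$, and*
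$$\bigl\langle p_r^{(i)}f,\ g\bigr\rangle_A=\Bigl\langle f,\ r\sum_jA_{ij}(v^r)\,\frac{\partial g}{\partial p_r^{(j)}}\Bigr\rangle_A. \tag{4}$$

This is the description from which Tsuchioka computed the graded Cartan determinant [T, Theorem 5.6]. The Cartan pairing is the Shapovalov form on the integral basic module of $U_v(\widehat{\mathfrak{sl}}_\ell)$, by [BK3, Theorem 4.18]. One may normalize the form and pass to the weight $\Lambda_0-d\delta$, by [T, Propositions 3.16 and 3.18]. That weight space is $L^d$ with the form (4), by [CJ, Theorem 3] and [T, proof of Theorem 4.4].

### Diagonalizing a block

For any square matrix $B$ of size $\ell-1$ over $\mathcal A$, define a $\mathbb Q(v)$-algebra endomorphism $\phi_B$ of $\mathbb Q(v)\otimes_{\mathcal A}L$ by
$$\phi_B\bigl(p_r^{(j)}\bigr)=\sum_iB_{ij}(v^r)\,p_r^{(i)}.$$
Then $\phi_B\phi_{B'}=\phi_{BB'}$. The proof of Lemma 1 applies unchanged, with Laurent monomials in $v$ and $\ell-1$ sets of variables. It gives
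$$\phi_B\bigl(h_m^{(j)}\bigr)=h_m\Bigl[\sum_iB_{ij}\,p_1^{(i)}\Bigr]\in L.$$
The $h_m^{(j)}$ generate $L$. So $\phi_B$ preserves each $L^d$, and acts on it as an automorphism when $B$ is invertible over $\mathcal A$.

Let $\langle\ ,\ \rangle$ be the Hall form, for which the products of Schur functions are an orthonormal basis of $L$. For this form, multiplication by $p_r^{(i)}$ is adjoint to $r\,\partial/\partial p_r^{(i)}$ [M, I.5, Example 3]. By the chain rule, $\langle f,\phi_A(g)\rangle$ satisfies the conditions defining $\langle f,g\rangle_A$. Hence the Gram matrix in the Schur basis is the matrix of $\phi_A$ on $L^d$.

Deleting the first row and last column of $A$ leaves a triangular matrix with diagonal entries $-1$, which is invertible over $\mathcal A$. Also $\det A=[\ell]_1$, by the recurrence $[j+1]_1=[2]_1[j]_1-[j-1]_1$. Row and column elimination therefore gives
$$A\equiv_{\mathcal A}A':=\operatorname{diag}([\ell]_1,1,\dots,1),$$
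so we may replace $\phi_A$ by $\phi_{A'}$.

The map $\phi_{A'}$ acts by $p_\lambda\mapsto J(\lambda)p_\lambda$ on the first tensor factor, and as the identity on the others. By Theorem 1, the graded Cartan matrix of the block $(\rho,d)$ is equivalent over $\mathcal A$ to the diagonal matrix with one entry $I(\lambda^{(1)})$ for each tuple of partitions $(\lambda^{(1)},\dots,\lambda^{(\ell-1)})$ of total size $d$.

### Collecting the blocks

It follows that $C_n^v$ is equivalent to a diagonal matrix with one entry $I(\lambda^{(1)})$ for each tuple
$$(\rho,\lambda^{(1)},\dots,\lambda^{(\ell-1)}),\qquad \rho\text{ an $\ell$-core},\qquad |\rho|+\ell\sum_i|\lambda^{(i)}|=n.$$
It remains to match these entries with those in Theorem 2. The required count is due to Bessenrodt and Hill [BH, Lemma 5.5], and we include a proof.

If $\ell\mid k$, then $\sigma(k,t)=\ell t$. Hence $I(\lambda^{(1)})=I(\nu)$, where $\nu$ is obtained from $\lambda^{(1)}$ by deleting the parts divisible by $\ell$.

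Fix a class regular partition $\nu$, and put $Z(T)=\prod_{k\ge1}(1-T^k)^{-1}$. By the core–quotient bijection [M, I.1, Example 8], the $\ell$-cores have generating function $Z(T)/Z(T^\ell)^\ell$. So the tuples that yield $\nu$, counted with weight $T^n$, have generating function
$$\frac{Z(T)}{Z(T^\ell)^{\ell}}\cdot T^{\ell|\nu|}Z(T^{\ell^2})\cdot Z(T^\ell)^{\ell-2}
=T^{\ell|\nu|}\,\frac{Z(T)\,Z(T^{\ell^2})}{Z(T^\ell)^2}
=T^{\ell|\nu|}\prod_{\ell\nmid k}\frac{1-T^{\ell k}}{1-T^k}.$$
The last series also counts the class regular partitions $\mu$ with $\operatorname{red}\mu=\nu$. Indeed, these are given by $m_k(\mu)=\ell\,m_k(\nu)+c_k$ with $0\le c_k<\ell$, for $\ell\nmid k$.

The two diagonal matrices therefore have the same entries with the same multiplicities. This proves Theorem 2. ∎

## References

[ASY] M. Ando, T. Suzuki, H.-F. Yamada, *Combinatorics for graded Cartan matrices of the Iwahori–Hecke algebra of type A*, Ann. Comb. 17 (2013), 427–442.

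[BH] C. Bessenrodt, D. Hill, *Cartan invariants of symmetric groups and Iwahori–Hecke algebras*, J. Lond. Math. Soc. (2) 81 (2010), 113–128.

[BK1] J. Brundan, A. Kleshchev, *Cartan determinants and Shapovalov forms*, Math. Ann. 324 (2002), 431–449.

[BK2] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009), 451–484.

[BK3] J. Brundan, A. Kleshchev, *Graded decomposition numbers for cyclotomic Hecke algebras*, Adv. Math. 222 (2009), 1883–1942.

[CJ] V. Chari, N. Jing, *Realization of level one representations of $U_q(\hat{\mathfrak g})$ at a root of unity*, Duke Math. J. 108 (2001), 183–197.

[DJ] R. Dipper, G. James, *Blocks and idempotents of Hecke algebras of general linear groups*, Proc. London Math. Soc. (3) 54 (1987), 57–82.

[E] A. Evseev, *Generalised Cartan invariants of symmetric groups*, Trans. Amer. Math. Soc. 367 (2015), 2823–2851.

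[ET] A. Evseev, S. Tsuchioka, *On graded Cartan invariants of symmetric groups and Hecke algebras*, arXiv:1503.00921.

[H] D. Hill, *Elementary divisors of the Shapovalov form on the basic representation of Kac–Moody Lie algebras*, J. Algebra 319 (2008), 5208–5246.

[KOR] B. Külshammer, J. B. Olsson, G. R. Robinson, *Generalized blocks for symmetric groups*, Invent. Math. 151 (2003), 513–552.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[R] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[T] S. Tsuchioka, *Graded Cartan determinants of the symmetric groups*, Trans. Amer. Math. Soc. 366 (2014), 2019–2040. Statement numbers are those used in [ET]; the May 2012 preprint arXiv:1205.0185 is numbered differently.
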